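\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\SU}{\mathrm{SU}(2)}
\newcommand{\SO}{\mathrm{SO}(3)}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\tr}{\mathop{\mathrm{tr}}\nolimits}
\newcommand{\lk}{\mathop{\mathrm{lk}}\nolimits}

\theoremstyle{plain}
\newtheorem*{MainTheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{On the detection of torus knots by $\SU$-character varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every torus knot is determined, among all knots in $S^3$, by its $\SU$-character variety together with the restriction map to the pillowcase.
\end{abstract}

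\maketitle

\section{Introduction}

Let $K\subset S^3$ be a knot with group $G_K$, meridian $\mu$ and longitude $\lambda$. Its \emph{$\SU$-character variety} is
\[
X(K)=\{\tr\circ\rho \;|\; \rho\in \mathrm{Hom}(G_K,\SU)\}.
\]
The trace functions $I_\gamma\colon\chi\mapsto\chi(\gamma)$, $\gamma\in G_K$, generate an algebra $\RR[X(K)]$, which gives $X(K)$ the structure of a compact semi-algebraic set. Restricting characters to $\langle\mu,\lambda\rangle$ maps $X(K)$ to the \emph{pillowcase} $\Pi$, the $\SU$-character variety of $\ZZ^2$. An \emph{isomorphism over $\Pi$} is a bijection $F\colon X(K')\to X(K)$ which commutes with the restriction maps and satisfies $F^*\RR[X(K)]=\RR[X(K')]$.

Kronheimer and Mrowka~\cite{KM} proved that $X(K)$ detects the unknot. We settle the corresponding detection problem for all torus knots.

Two earlier works are close to this problem. Sivek and Zentner~\cite{SZ} call a non-trivial knot \emph{$\SU$-averse} if it has infinitely many Dehn surgeries all of whose $\SU$-representations have cyclic image. They conjecture that only torus knots are $\SU$-averse, and verify this for algebraic knots, for two-bridge knots and further Montesinos knots, and through $11$ crossings. Detection of torus knots would follow from their conjecture. Baldwin and Sivek~\cite{BSA} proved the $\SL(\CC)$ analogue of the conjecture, and showed that a version of the $A$-polynomial distinguishes torus knots from all other knots. Over $\SL(\CC)$, hyperbolic knots are excluded at once by the deformations of the holonomy representation. That representation is not unitary, so $\SU$ requires a different argument.

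Throughout, $2\leqslant p<q$ are coprime integers and $T$ is the positive torus knot of type $(p,q)$. Negative torus knots are covered by taking mirror images.

\begin{MainTheorem}
Let $K$ be any knot in $S^3$. If $X(K)$ is isomorphic to $X(T)$ over $\Pi$, then $K$ is isotopic to $T$.
\end{MainTheorem}

\begin{remark}
The algebra $\RR[X(K)]$ consists of functions on the set $X(K)$. In particular, we assume nothing about multiplicities, twisted cohomology groups, or components of the $\SL(\CC)$-character variety without unitary points.
\end{remark}

The first half of the proof needs only the topology of $X(K)$. Let $\Delta_K\in\ZZ[t]$ be the Alexander polynomial, normalized by $\Delta_K(0)\neq0$ and $\Delta_K(1)=1$.

\begin{theorem}\label{Top}
Let $K$ be a non-trivial knot satisfying one of the following conditions:
\begin{enumerate}
\item $X(K)$ is homeomorphic to $X(T)$ over $\Pi$;
\item $p$ and $q$ are prime, and $\rho(\mu^{pq}\lambda)=\pm\mathbf 1$ for every irreducible representation $\rho\colon G_K\to\SU$.
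\end{enumerate}
Then $K$ is fibered and $\Delta_K=\Delta_T$.
\end{theorem}

We say that $K$ \emph{dominates} $T$ if there is an epimorphism $G_K\to G_T$ which preserves $\mu$ and $\lambda$. A knot is \emph{small} if its exterior contains no closed essential surface.

\begin{corollary}\label{Dom}
Let $K\neq T$ be a knot which dominates $T$.
\begin{enumerate}
\item Some irreducible $\SU$-representation of $G_K$ does not factor through the given epimorphism.
\item If $K$ is small and $p$, $q$ are prime powers, then $K$ is not $\SU$-averse.
\end{enumerate}
\end{corollary}

The second part confirms the Sivek--Zentner conjecture for a further class of knots. We do not prove that conjecture in general, and we do not know whether a homeomorphism over $\Pi$ suffices in the Main Theorem.

\subsection*{Organization}
Section~\ref{Review} states the known results that we use. All the gauge theory enters there. Section~\ref{Alex} determines the Alexander polynomial by a finite Fourier transform on $\ZZ/pq$. In Section~\ref{Arcs} we obtain an epimorphism onto $\ZZ/p*\ZZ/q$ from a single arc of characters. Section~\ref{Proof} puts these results together.

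\section{Review on $\SU$-character varieties}\label{Review}

\subsection{Bifurcation points}

Let $\lk\colon G_K\to\ZZ$ be the abelianization, with $\lk(\mu)=1$. An $\SU$-representation is either irreducible or abelian. The abelian characters form the segment
\[
X^{\mathrm{ab}}(K)=\{\chi_\alpha\;|\;0\leqslant\alpha\leqslant\pi\},\qquad \chi_\alpha(\gamma)=2\cos(\alpha\lk(\gamma)).
\]
We call $\chi_\alpha$ a \emph{bifurcation point} if it is a limit of irreducible characters, and put
\[
B(K)=\{e^{2i\alpha}\;|\;\chi_\alpha\text{ is a bifurcation point}\}.
\]

\begin{theorem}\label{Bif}
Let $K$ be a knot.
\begin{enumerate}
\item \textup{(Klassen~\cite[Theorem 19]{Klassen})} Every element of $B(K)$ is a root of $\Delta_K$.
\item \textup{(Herald~\cite{Herald}, Heusener--Kroll~\cite{HK})} Every root of $\Delta_K$ of odd multiplicity on the unit circle belongs to $B(K)$.
\end{enumerate}
\end{theorem}

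We also use two classical facts. Since $\Delta_K(1)=1$, no root of unity of prime power order is a root of $\Delta_K$. Secondly, let $\zeta\in\CC\setminus\{0,1\}$, and let $\CC_\zeta$ be the line on which $\gamma$ acts by $\zeta^{\lk(\gamma)}$. Then $H^1(G_K;\CC_\zeta)\neq0$ if and only if $\Delta_K(\zeta)=0$, see~\cite{Burde,DeRham}.

\subsection{Torus knots}\label{Torus}

We have $G_T=\langle a,b\;|\;a^p=b^q\rangle$ and $\mu=a^{-r}b^s$, where $ps-qr=1$. The element $\mu^{pq}\lambda=a^p$ is central, so every irreducible representation sends it to $\pm\mathbf 1$. The polynomial
\[
\Delta_T(t)=\frac{(1-t^{pq})(1-t)}{(1-t^p)(1-t^q)}
\]
has simple roots, and they form the set
\[
Z=\{\zeta\;|\;\zeta^{pq}=1,\ \zeta^p\neq1,\ \zeta^q\neq1\}.
\]

By Klassen~\cite{Klassen}, $X(T)$ is obtained from $X^{\mathrm{ab}}(T)$ by attaching $(p-1)(q-1)/2$ disjoint closed arcs at their end points, and $B(T)=Z$. The end points of each arc are listed in~\cite[Theorem 1]{DK}.

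On each arc, $I_a$ and $I_b$ are constant and $I_\mu$ is a coordinate. Moreover, \emph{every trace function is a polynomial in $I_\mu$ on each arc}. Indeed, $G_T$ is generated by $a^{-r}$, $b^s$ and $a^p$. The last element acts by a constant sign along the arc. The trace of a word in the first two is a polynomial in their traces, which are constant, and in the trace of their product $\mu$.

\subsection{$\SU$-averse knots}

The slopes of the surgeries in the definition of an $\SU$-averse knot $K$ have a unique accumulation point $r(K)$, called the \emph{limit slope}~\cite{SZ}.

A \emph{staircase polynomial} is a palindromic polynomial of the form
\[
1-t^{n_1}+t^{n_2}-\dots+t^{n_{2k}},\qquad 0<n_1<\dots<n_{2k},\quad k\geqslant 0 .
\]

\begin{theorem}\label{Averse}
Let $K$ be $\SU$-averse.
\begin{enumerate}
\item The knot $K$ is fibered, its genus satisfies $2g(K)-1<|r(K)|$, and $\Delta_K$ is a staircase polynomial of degree $2g(K)$.
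\item If $\mu^n\lambda$ has trace $\pm2$ along a path of irreducible characters on which $I_\mu$ is not constant, then $r(K)=n$.
\item If $K$ is small, then $r(K)$ is an integer, and $\mu^{r(K)}\lambda$ has trace $\pm2$ at all but finitely many irreducible characters.
\end{enumerate}
\end{theorem}

For (1), Sivek and Zentner prove that $K$ has an instanton L-space surgery \cite[Theorem 1.1]{SZ}. With the work of Baldwin and Sivek~\cite{BSL}, this gives the fibration and the genus bound \cite[Corollary 1.3]{SZ}. Li and Ye~\cite{LY} prove that the Alexander polynomial of a knot with an instanton L-space surgery is a staircase polynomial. Parts (2) and (3) are contained in \cite[Theorems 3.2 and 1.5]{SZ}.

\begin{lemma}\label{Central}
Let $K$ be a non-trivial knot such that $\rho(\mu^{pq}\lambda)=\pm\mathbf 1$ for every irreducible $\rho\colon G_K\to\SU$. Then $K$ is $\SU$-averse, $r(K)=pq$, and $B(K)$ consists of $pq$-th roots of unity.
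\end{lemma}

\begin{proof}
The surgery of slope $pq+1/n$ kills $\mu(\mu^{pq}\lambda)^n$. An irreducible representation of the resulting group would send $\mu$ to $\pm\mathbf 1$. This is impossible, since $\mu$ normally generates $G_K$. So every representation of that group is abelian, and hence has cyclic image. This proves the first two claims. At a bifurcation point $\chi_\alpha$, continuity gives $2\cos(pq\alpha)=\pm2$.
\end{proof}

\section{The Alexander polynomial}\label{Alex}

This section proves the following result.

\begin{prop}\label{AlexProp}
Let $K$ be $\SU$-averse with $r(K)=pq$. If $\Delta_T$ divides $\Delta_K$ and $B(K)\subset Z$, then $\Delta_K=\Delta_T$.
\end{prop}

\subsection{Factorization of staircase polynomials}

We write $[n]_t=1+t+\dots+t^{n-1}$. The set of values of the function $w$ below is the analogue of the Ap\'ery set of a numerical semigroup.

\begin{lemma}\label{Factor}
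Let $\Delta$ be a staircase polynomial of degree at most $pq$ which is divisible by $\Delta_T$. Then
\[
\Delta(t)=\Delta_T(t)\,E(t^p),
\]
where $E$ is palindromic, has coefficients in $\{0,\pm1\}$, and satisfies $E(0)=E(1)=1$.
\end{lemma}

\begin{proof}
Put $n=pq$. The partial sums of the coefficients of $\Delta$ are $0$ or $1$, so
\[
\frac{\Delta(t)}{1-t}=\sum_{s\in S}t^s,
\]
where $S\subset\ZZ_{\geqslant0}$ contains $0$ and every integer $\geqslant n$. For $0\leqslant x<n$, set $w(x)=x$ if $x\in S$, and $w(x)=x+n$ otherwise. We regard $w$ as a function on $\ZZ/n$. Then
\begin{equation}\label{Apery}
A(t):=[n]_t\,\Delta(t)=\sum_{x\in\ZZ/n}t^{w(x)} .
\end{equation}
Both $[n]_t$ and $\Delta$ vanish on $Z$. Since $w(x)\equiv x \pmod n$, it follows that
\[
\sum_{x\in\ZZ/n}w(x)\,\zeta^x=\zeta A'(\zeta)=0\qquad\text{for all }\zeta\in Z .
\]
Every $n$-th root of unity outside $Z$ is a $p$-th or a $q$-th root of unity. By Fourier inversion, $w$ is therefore the sum of a $p$-periodic and a $q$-periodic function. Identify $\ZZ/n$ with $\ZZ/p\times\ZZ/q$. As $w(0,0)=0$, we obtain
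\begin{equation}\label{Split}
w(i,j)=w(i,0)+w(0,j).
\end{equation}

The integer $w(i,0)$ is divisible by $q$, congruent to $i$ modulo $p$, and less than $2n$. So the numbers $w(i,0)/q$ form a complete system of residues modulo $p$, which lies in $[0,2p)$ and contains $0$. In the same way, the numbers $w(0,j)/p$ form a complete system of residues modulo $q$, which lies in $[0,2q)$ and contains $0$. Define
\[
U(t)=\sum_{i\in\ZZ/p}t^{w(i,0)/q},\qquad V(t)=\sum_{j\in\ZZ/q}t^{w(0,j)/p}.
\]
Equations~(\ref{Apery}) and~(\ref{Split}) give $A(t)=U(t^q)V(t^p)$.

We claim that $U$ and $V$ are palindromic. Let $U^*$ and $V^*$ be the reversed polynomials. As $A$ is palindromic, we also have $A(t)=U^*(t^q)V^*(t^p)$. The exponents of $V^*$ again form a complete system of residues modulo $q$ containing $0$. Hence the sum of the terms of $A$ with exponent divisible by $q$ equals both $U(t^q)$ and $U^*(t^q)$. Thus $U=U^*$, and then $V=V^*$.

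By the description of its exponents, $U=[p]_t+(t^p-1)H$, where $H$ has coefficients in $\{0,1\}$ and $H(0)=0$. Therefore $U=[p]_t\,D$ with $D=1+(t-1)H$. This polynomial $D$ is palindromic, has coefficients in $\{0,\pm1\}$, and satisfies $D(0)=D(1)=1$. Likewise $V=[q]_t\,E$, where $E$ has the same properties. Substituting in~(\ref{Apery}), we find
\[
\Delta(t)=\Delta_T(t)\,D(t^q)\,E(t^p).
\]
Comparing degrees gives
\[
q\deg D\leqslant pq-(p-1)(q-1)=p+q-1<2q .
\]
A palindromic integer polynomial of odd degree takes an even value at $1$, so $\deg D$ is even. Hence $D=1$.
\end{proof}

\subsection{Roots of odd multiplicity}

The next lemma is a known type of criterion. See Konvalina--Matache~\cite{KoMa} for the existence of a root, and Liu~\cite{Liu} for odd multiplicity in the case of L-space knots.

\begin{lemma}\label{Sign}
Let $E\neq 1$ be a palindromic polynomial with coefficients in $\{0,\pm1\}$ and $E(0)=E(1)=1$. Then $E$ has a root of odd multiplicity on the unit circle.
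\end{lemma}

\begin{proof}
The degree of $E$ is even, say $2e$ with $e>0$. Write
\[
f(\theta)=e^{-ie\theta}E(e^{i\theta})=c_0+2\sum_{j=1}^{e}c_j\cos j\theta,\qquad c_0\leqslant1,\quad c_e=1 .
\]
If there is no such root, then $f$ does not change sign, and $f\geqslant 0$ because $f(0)=1$. The function $f(\theta)(1-\cos e\theta)$ is then non-negative and not identically zero. But its mean value is $c_0-1\leqslant0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{AlexProp}]
By Theorem~\ref{Averse}(1), $\Delta_K$ is a staircase polynomial of degree at most $pq$. Lemma~\ref{Factor} gives $\Delta_K(t)=\Delta_T(t)E(t^p)$. Suppose that $E\neq1$, and let $z$ be a root of $E$ as in Lemma~\ref{Sign}.

There is a $p$-th root $\omega$ of $z$ outside $Z$. If $z^q\neq1$, any $p$-th root will do, because $\omega^{pq}\neq1$. If $z^q=1$, we can choose $\omega$ with $\omega^q=1$, because $p$ and $q$ are coprime.

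Now $\omega$ is a root of odd multiplicity of $E(t^p)$ and is not a root of $\Delta_T$. So it has odd multiplicity in $\Delta_K$. Theorem~\ref{Bif}(2) gives $\omega\in B(K)\subset Z$, a contradiction.
\end{proof}

\begin{remark}
The factor $E$ in Lemma~\ref{Factor} can be non-trivial. For $(p,q)=(2,3)$ we have $1-t+t^3-t^5+t^6=\Delta_T(t)\Delta_T(t^2)$. So the argument does need the hypothesis on $B(K)$.
\end{remark}

\section{Polynomial arcs of characters}\label{Arcs}

We now use the algebraic structure of $X(K)$. Following Culler and Shalen~\cite{CS}, we let the group act on the tree associated with a point at infinity. For a group $G$, we write $G'$ for its commutator subgroup.

\begin{prop}\label{Epi}
Let $K$ be a knot such that $\Delta_K$ vanishes neither at $e^{2\pi i/p}$ nor at $e^{2\pi i/q}$. Let $(\psi_x)_{x\in J}$ be a path in $X(K)$, defined on a closed interval $J$ of positive length, such that:
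\begin{enumerate}
\item for each $\gamma\in G_K$, the function $f_\gamma(x)=\psi_x(\gamma)$ is a polynomial;
\item for $x$ in the interior of $J$, the character $\psi_x$ is irreducible and $\psi_x(\mu^{pq}\lambda)=\pm2$;
\item at one end point $x_0$ of $J$, we have $\psi_{x_0}=\chi_{\pi/pq}$.
\end{enumerate}
Then there is an epimorphism $G_K\to\ZZ/p*\ZZ/q$.
\end{prop}

\begin{proof}
The coefficients of the polynomials $f_\gamma$ generate a countable subfield $k\subset\RR$. Choose a point $\xi$ in the interior of $J$ which is transcendental over $k$. Let $\rho\colon G_K\to\SU$ have character $\psi_\xi$, and let $\Gamma$ be the image of $\rho(G_K)$ in $\SO$. We show in four steps that $\Gamma\cong\ZZ/p*\ZZ/q$.

\smallskip
\emph{Step 1: $\Gamma/\Gamma'\cong\ZZ/pq$.}
Suppose that $\rho(\gamma)=\pm\mathbf 1$. Then $f_\gamma(\xi)=\pm2$, so $f_\gamma$ is constant by the choice of $\xi$. Evaluating at $x_0$ gives $\cos(\pi\lk(\gamma)/pq)=\pm1$, so $pq$ divides $\lk(\gamma)$. Hence the epimorphism $G_K\to\ZZ/pq$ factors through $\Gamma$. On the other hand, $\Gamma/\Gamma'$ is generated by the image of $\mu$, whose order divides $pq$ by (2).

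\smallskip
\emph{Step 2: $\Gamma'$ is free.}
The representation $\rho$ is irreducible and has traces in $k(\xi)$, and $G_K$ is finitely generated. So $\rho$ is conjugate in $\SL(\CC)$ to a representation into $\SL(L)$, for some finite extension $L$ of $k(\xi)$. Extend the valuation $-\deg$ of the rational function field $k(\xi)$ to a discrete valuation of $L$. The group $\SL(L)$ acts without inversions on the associated tree, and an element which fixes a vertex has trace in the valuation ring \cite[Chapter II]{Serre}.

Let $\gamma\in G_K'$, and suppose that $\rho(\gamma)$ fixes a vertex. Then $f_\gamma(\xi)$ lies in the valuation ring, so the polynomial $f_\gamma$ is constant. Its value is $f_\gamma(x_0)=2$, because $\lk(\gamma)=0$. The only element of $\SU$ with trace $2$ is the identity, so $\rho(\gamma)=\mathbf 1$.

Thus $\rho(G_K')$ acts freely on a tree, and is a free group \cite[Chapter I]{Serre}. In particular it does not contain $-\mathbf 1$, so it maps isomorphically onto $\Gamma'$.

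\smallskip
\emph{Step 3: $\Gamma$ is a free product of finite cyclic groups.}
By Steps 1 and 2, $\Gamma$ is finitely generated and virtually free. It is therefore the fundamental group of a finite graph of finite groups~\cite{KPS}. The vertex groups meet $\Gamma'$ trivially, so they embed in $\ZZ/pq$ and are cyclic. The graph is a tree, since $\Gamma/\Gamma'$ is finite. After collapsing edges, we may assume that each edge group $C$ is a proper subgroup of both adjacent vertex groups $C_1$ and $C_2$.

The subgroup $C_1*_CC_2$ of $\Gamma$ is then non-abelian. If $C$ were non-trivial, the cyclic rotation groups $C_1,C_2\subset\SO$ would have the same axis and would commute. So all edge groups are trivial, and
\[
\Gamma\cong\ZZ/n_1*\dots*\ZZ/n_m,\qquad n_i\geqslant2,\quad n_1\cdots n_m=pq .
\]
Here $m\geqslant2$, since $\rho(G_K)$ would be abelian if $\Gamma$ were cyclic.

\smallskip
\emph{Step 4: the orders are $p$ and $q$.}
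Let $\zeta=e^{2\pi i/p}$. By Step 1, $\CC_\zeta$ is a $\Gamma$-module. Suppose that exactly $h$ of the free factors act non-trivially on it, so that $h\geqslant1$. Each such factor has a one-dimensional space of $1$-cocycles, and the other factors have only the zero cocycle. Hence
\[
\dim H^1(\Gamma;\CC_\zeta)=h-1 .
\]
This space injects into $H^1(G_K;\CC_\zeta)$, which vanishes because $\Delta_K(\zeta)\neq0$. So $h=1$. The character of order $p$ defined by $\zeta$ is thus supported on a single factor, and $p$ divides some $n_i$. In the same way, $q$ divides some $n_j$. Since $m\geqslant2$ and $n_1\cdots n_m=pq$, we conclude that $i\neq j$, $n_i=p$, $n_j=q$ and $m=2$.
\end{proof}

The last ingredient is a standard consequence of the Hopf property of free groups.

\begin{lemma}\label{Hopf}
Let $K$ be a fibered knot with $\Delta_K=\Delta_T$. If there is an epimorphism $\varphi\colon G_K\to\Gamma=\ZZ/p*\ZZ/q$, then $K$ is $T$ or its mirror image.
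\end{lemma}

\begin{proof}
Since $K$ is fibered, $G_K'$ is free of rank $\deg\Delta_K=(p-1)(q-1)$. The group $\Gamma'$ is free of the same rank. So the epimorphism $G_K'\to\Gamma'$ is an isomorphism, and
\[
[\ker\varphi,G_K]\subset\ker\varphi\cap G_K'=1 .
\]
The kernel of $\varphi$ is non-trivial, because $G_K/G_K'$ is infinite and $\Gamma/\Gamma'$ is finite. Thus $G_K$ has non-trivial center. By the theorem of Burde and Zieschang~\cite{BZ}, $K$ is a torus knot. The Alexander polynomial distinguishes torus knots up to mirror image.
\end{proof}

\section{Proof of the Main Theorem}\label{Proof}

We first record what a homeomorphism over the pillowcase preserves.

\begin{lemma}\label{Homeo}
Let $F\colon X(T)\to X(K)$ be a homeomorphism over $\Pi$. Then $F(\chi_\alpha)=\chi_\alpha$ for all $\alpha$, and $F$ restricts to a bijection between the sets of irreducible characters. Consequently $B(K)=Z$, and every irreducible $\SU$-representation of $G_K$ sends $\mu^{pq}\lambda$ to $\pm\mathbf 1$.
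\end{lemma}

\begin{proof}
On each arc of Subsection~\ref{Torus} we have $I_\lambda=\pm I_{\mu^{pq}}$, which is a non-constant polynomial in $I_\mu$. So the subset $\{I_\lambda=2\}$ of $X(T)$ is the union of $X^{\mathrm{ab}}(T)$ and finitely many points. The set $F^{-1}(X^{\mathrm{ab}}(K))$ is connected, infinite and contained in this subset. It therefore lies in $X^{\mathrm{ab}}(T)$. Since $F$ preserves $I_\mu$, we get $F^{-1}(\chi_\alpha)=\chi_\alpha$ for every $\alpha$.

It follows that $F$ matches the irreducible characters, and hence also the bifurcation points. The last claim holds because $F$ preserves $I_{\mu^{pq}\lambda}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Top}]
In both cases Lemma~\ref{Central} applies, in case (1) by Lemma~\ref{Homeo}. So $K$ is $\SU$-averse with $r(K)=pq$, and it is fibered by Theorem~\ref{Averse}(1). It remains to check the two other hypotheses of Proposition~\ref{AlexProp}.

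In case (1) we have $B(K)=Z$. By Theorem~\ref{Bif}(1), $\Delta_K$ vanishes on $Z$, so $\Delta_T$ divides $\Delta_K$.

In case (2), the elements of $B(K)$ are $pq$-th roots of unity and roots of $\Delta_K$. They cannot have order $1$, $p$ or $q$, so $B(K)\subset Z$. The staircase polynomial $\Delta_K$ has positive degree. By Lemma~\ref{Sign} and Theorem~\ref{Bif}(2), the set $B(K)$ is not empty. So $\Delta_K$ shares a root with $\Delta_T$. Here $\Delta_T$ is the $pq$-th cyclotomic polynomial, which is irreducible, and it therefore divides $\Delta_K$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $F\colon X(T)\to X(K)$ be an isomorphism over $\Pi$. It is a homeomorphism, because the trace functions define the topologies. By Lemma~\ref{Homeo}, $K$ has irreducible characters and so is non-trivial. By Theorem~\ref{Top}, $K$ is fibered and $\Delta_K=\Delta_T$. In particular $\Delta_K$ vanishes neither at $e^{2\pi i/p}$ nor at $e^{2\pi i/q}$.

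Since $e^{2\pi i/pq}\in Z$, one of the arcs of $X(T)$ ends at $\chi_{\pi/pq}$. Parametrize it by $x=I_\mu$, and let $(\psi_x)$ be its image under $F$. For $\gamma\in G_K$, the function $I_\gamma\circ F$ belongs to $\RR[X(T)]$, so it is a polynomial in $x$ on this arc by Subsection~\ref{Torus}. This is condition (1) of Proposition~\ref{Epi}. Conditions (2) and (3) follow from Lemma~\ref{Homeo}.

Thus $G_K$ maps onto $\ZZ/p*\ZZ/q$. By Lemma~\ref{Hopf}, $K$ is $T$ or its mirror image. The mirror image has limit slope $-pq$, whereas $r(K)=pq$ by Lemma~\ref{Central}. Hence $K=T$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Dom}]
Let $\varphi\colon G_K\to G_T$ be the given epimorphism.

(1) Abelian representations always factor through $\varphi$. If the irreducible ones did too, then $\varphi^*\colon X(T)\to X(K)$ would be an isomorphism over $\Pi$. The Main Theorem would give $K=T$.

(2) Suppose that $K$ is small and $\SU$-averse. Pull back the arcs of $X(T)$ by $\varphi$. Theorem~\ref{Averse}(2) then gives $r(K)=pq$, and Theorem~\ref{Bif}(1) shows that $\Delta_T$ divides $\Delta_K$. By Theorem~\ref{Averse}(3) and continuity, $B(K)$ consists of $pq$-th roots of unity. These are roots of $\Delta_K$, so their orders divide neither of the prime powers $p$ and $q$. Thus $B(K)\subset Z$, and $\Delta_K=\Delta_T$ by Proposition~\ref{AlexProp}.

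Now apply Lemma~\ref{Hopf} to the composition $G_K\to G_T\to\ZZ/p*\ZZ/q$. Together with $r(K)=pq$, it gives $K=T$, a contradiction.
\end{proof}

\begin{remark}
The proof of the Main Theorem uses less than an isomorphism. It suffices to have a homeomorphism $F$ over $\Pi$ such that the functions $I_\gamma\circ F$ are polynomials in $I_\mu$ on the single arc ending at $\chi_{\pi/pq}$. Without this condition, the complex curve containing the image of the arc might have several points at infinity. A trace which is bounded at one of them need not be constant, and Step 2 of Proposition~\ref{Epi} no longer applies.
\end{remark}

\end{document}
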